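\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\vm}[1]{\bm{#1}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ff}{\vm{f}}
\newcommand{\dd}{\vm{d}}
\newcommand{\xx}{\vm{x}}
\newcommand{\mB}{\vm{B}}
\newcommand{\mC}{\vm{C}}
\newcommand{\mD}{\vm{D}}
\newcommand{\mG}{\vm{G}}
\newcommand{\mH}{\vm{H}}
\newcommand{\mP}{\vm{P}}
\newcommand{\mQ}{\vm{Q}}
\newcommand{\mU}{\vm{U}}
\newcommand{\mV}{\vm{V}}
\newcommand{\mX}{\vm{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
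\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Compressive Multiplexing without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sampling theorem of Ahmed and Romberg for ensembles of correlated signals. In their architecture, $M$ signals with $W$ Fourier coefficients each are multiplied by random signs, summed, and sampled at rate $\Omega$. They showed that nuclear-norm minimization recovers an ensemble of rank $R$ and coherence $\mu_0^2$ once $\Omega\gtrsim R(\mu_0^2M+W)\log^3(MW)$.

Our proof rules out descent directions directly, after measuring them in a weighted $\ell_1$ norm over time. It needs no dual certificate, no splitting of the samples, and no matrix concentration inequality. It also gives a stronger theorem: $\Omega\gtrsim R(\mu_0^2M+W)+W\log(W/\delta)$ samples suffice for recovery with probability $1-\delta$.
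\end{abstract}

\section{Introduction}

This paper revisits the sub-Nyquist acquisition of correlated signals with the modulated multiplexer (M-Mux). There are $M$ sensors, each producing a signal with $W$ Fourier coefficients, and all $M$ signals are unknown mixtures of $R$ latent ones. The M-Mux multiplies every signal by its own random $\pm1$ waveform and passes the sum of the products to one converter running at rate $\Omega$. Each sample is then a rank-one linear measurement of an $M\times W$ matrix of rank $R$. Sampling the sensors separately would cost $MW$ samples. The main theorem of Ahmed and Romberg \cite[Theorem~1]{AR} says that
\[
\Omega\gtrsim R(\mu_0^2M+W)\log^3(MW)
\]
samples are enough, where $\mu_0^2$ measures how concentrated the ensemble is in time.

Their proof builds an approximate dual certificate by the golfing scheme. It divides the samples into batches and applies Bernstein inequalities three times to each batch: for conditioning on the tangent space, for the operator norm of the next iterate, and for the coherence of that iterate. A bound on the norm of the sampling operator then turns the approximate certificate into a uniqueness statement.

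We will show that the certificate can be dispensed with. We measure a candidate error by a weighted sum, over the sampling times, of the lengths of its snapshots. In this norm, the triangle inequality shows that the low-rank part of any descent direction is small. A two-point comparison then reduces the probability of failure to the size of one random matrix, which is \emph{linear} in the modulation signs. Beyond basic properties of the nuclear norm, the tools are the inequalities of H\"older and Jensen, a Gaussian integral, and a net on a sphere. The resulting Theorem~\ref{thm:main} contains \cite[Theorem~1]{AR} and removes all logarithms from the term $R(\mu_0^2M+W)$. The other two theorems of \cite{AR}, on noisy samples and on a filtered architecture, are separate results and are not treated here.

After fixing notation and reviewing earlier work, we describe the model and state the sampling theorem in Section~\ref{sec:main}. Section~\ref{sec:proof} contains the whole proof.

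\subsection{Notation}

Matrices and vectors are set in bold. We write $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_\F$ for the operator, nuclear and Frobenius norms, and $\|\cdot\|_2$ for the Euclidean norm. The matrix inner product is $\langle\mH,\mG\rangle=\Tr(\mH\mG^*)$. For an orthogonal projection $\mP$, we put $\mP^\perp=\vm I-\mP$. The imaginary unit is $\mathrm j$, and real parts are taken entrywise. The supremum of an empty family of nonnegative numbers is $0$.

\subsection{Related work}

The golfing scheme is due to Gross \cite{Gross}. Ahmed, Recht and Romberg \cite{ARR} applied it to blind deconvolution, which is essentially the case $R=1$ of our problem. It also underlies later guarantees for blind demixing \cite{LS,JKS} and for deconvolution under adversarial noise \cite{KKS}; see \cite{survey} for a survey. For matrix completion, two recent papers \cite{Hariri,Yan} reach the optimal sampling rate with certificates built from the full sample, using trace moments and U-statistics respectively. They concern a different measurement model. We know of no earlier proof of exact recovery for the M-Mux that avoids a certificate.

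The other standard route is to show that the null space misses the descent cone. This is done with Gordon's escape theorem \cite{Gordon,CRPW} or with Mendelson's small-ball method \cite{KM,Tropp}. The closest work to ours is that of Krahmer and St\"oger \cite{KS}, who took this route for blind deconvolution and used the unweighted version of our norm \eqref{eq:norms}. They showed that the measurements can be badly conditioned on the descent cone in the Frobenius norm. They also obtained near-optimal error bounds for noise that is not too small, but those bounds do not give exact recovery. We normalize the cone in the weighted $\ell_1$ norm itself, so the Frobenius norm of the error never enters.

Several of our steps adapt known devices. The weights are produced by the iteration of Rubio de Francia \cite{RdF}. Lemma~\ref{lem:descent} starts from the usual cone condition for the nuclear norm (compare \cite{RFP}). Its last step, which bounds a projected sum by a maximum over sampling times, follows an idea from $\ell_1$ row sampling \cite{CP}. Lemma~\ref{lem:escape} merges symmetrization with the two-point argument behind the contraction principles of Ledoux and Talagrand \cite{LT} and of Maurer \cite{Maurer}. Lemma~\ref{lem:norm} is a standard estimate, obtained from a net \cite{Vershynin} and the Gaussian linearization used in \cite{HKZ}. All of these steps are proved below in the form we need.

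\section{Main result: A sampling theorem for the M-Mux}
\label{sec:main}

This section recalls the model of \cite{AR} and states the recovery guarantee.

\subsection{Signal model}

The Fourier coefficients of the $M$ signals form the rows of a fixed matrix $\mC_0\in\C^{M\times W}$ of rank $R\ge1$. Let $\mC_0=\mU\vm\Sigma\mV^*$ be its compact singular value decomposition, so that $\mU$ and $\mV$ each have $R$ orthonormal columns.

Let $\Omega\ge W$, and let $\ff_1,\ldots,\ff_\Omega\in\C^W$ be the columns of the matrix formed by $W$ distinct rows of the unitary $\Omega$-point Fourier matrix. The vector $\mC_0\ff_n$ is the snapshot of the ensemble at the $n$th sampling time. We use only two properties of these vectors:
\begin{equation}\label{eq:frame}
\sum_{n=1}^\Omega\ff_n\ff_n^*=\vm I,\qquad \|\ff_n\|_2^2=\rho:=\frac W\Omega .
\end{equation}
The coherence of the ensemble is
\begin{equation}\label{eq:coherence}
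\mu^2:=\frac\Omega R\max_n\|\mV^*\ff_n\|_2^2 .
\end{equation}
By \eqref{eq:frame}, the numbers $\|\mV^*\ff_n\|_2^2$ sum to $R$ and are at most $\rho$. Hence $1\le\mu^2\le W/R$. Nothing is assumed about $\mU$ or the singular values.

\subsection{M-Mux: Measurements and reconstruction}

The modulators are described by an $M\times\Omega$ matrix $\mD=[\dd_1,\ldots,\dd_\Omega]$ of independent, uniformly distributed signs. The M-Mux outputs $\vm y=\cA(\mC_0)$, where
\begin{equation}\label{eq:meas}
\cA(\mC)[n]=\langle\mC,\dd_n\ff_n^*\rangle=\dd_n^\T\mC\ff_n,\qquad n=1,\ldots,\Omega .
\end{equation}
The ensemble is reconstructed by solving
\begin{equation}\label{eq:program}
\min_{\mC\in\C^{M\times W}}\|\mC\|_*\quad\text{subject to}\quad\cA(\mC)=\vm y .
\end{equation}
We prove uniqueness among all complex matrices. It therefore also holds if the search is restricted to a subset containing $\mC_0$, such as the coefficient matrices of real signals.

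\subsection{Sampling theorem for the M-Mux}

\begin{thm}\label{thm:main}
Let $\mC_0\in\C^{M\times W}$ have rank $R$ and coherence $\mu^2\le\mu_0^2$, and let $0<\delta<1$. If
\begin{equation}\label{eq:rate}
\Omega\ \ge\ 10^6\left(R(\mu_0^2M+W)+W\log\frac W\delta\right),
\end{equation}
then, with probability at least $1-\delta$, the program \eqref{eq:program} has $\mC_0$ as its only solution.
\end{thm}

We have not tried to optimize the constant. The theorem of Ahmed and Romberg follows, with a slightly better failure probability than their $O((MW)^{1-\beta})$.

\begin{cor}[Theorem 1 of \cite{AR}]
There is an absolute constant $c$ such that, for every $\beta>1$, the condition $\Omega\ge c\beta R(\mu_0^2M+W)\log^3(MW)$ makes $\mC_0$ the only solution of \eqref{eq:program} with probability at least $1-(MW)^{-\beta}$.
\end{cor}

\begin{proof}
There is nothing to prove if $MW=1$. Otherwise take $\delta=(MW)^{-\beta}$. Then $W\log(W/\delta)\le2\beta W\log(MW)$ and $\log(MW)\ge\log2$, so \eqref{eq:rate} holds when $c$ is large enough.
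\end{proof}

No argument that uses only \eqref{eq:frame} can remove the remaining logarithm. To see this, let $\Omega=kW$, and let the $\ff_n$ consist of $k$ copies of each standard basis vector, scaled by $k^{-1/2}$. Take $M\ge2$, and let every column of $\mC_0$ equal $(1,1,0,\ldots,0)^\T$, so that $R=\mu^2=1$. Independently for each column, all $k$ of its samples vanish with probability $2^{-k}$. When they do, negating that column changes neither $\vm y$ nor the nuclear norm. So recovery has probability at most $(1-2^{-k})^W$, and a failure probability $\delta\le1/2$ requires $\Omega\ge W\log_2(W/(2\delta))$. We do not claim this lower bound for the Fourier vectors.

\section{Proof of Theorem \ref{thm:main}: Exact recovery for the M-Mux}
\label{sec:proof}

We first attach a deterministic weight $w_n>0$ to each sampling time. Define a vector $\vm v\in\R^\Omega$ and a matrix $\vm K\in\R^{\Omega\times\Omega}$ by
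\[
v_n=\max\left\{\|\mV^*\ff_n\|_2^2,\ \frac R\Omega\right\},\qquad
K[n,k]=\frac{|\ff_k^*\ff_n|^2}{\rho}.
\]
The entries of $\vm v$ are at most $\mu^2R/\Omega$, and their sum is at most $2R$. The matrix $\vm K$ is symmetric and nonnegative, and its rows sum to one by \eqref{eq:frame}. Thus $\vm K$ preserves the sum of a nonnegative vector and does not increase its largest entry. Set
\[
(w_1^2,\ldots,w_\Omega^2)^\T=\sum_{\ell=0}^\infty2^{-\ell}\vm K^\ell\vm v .
\]
Summing the geometric series gives
\begin{equation}\label{eq:w1}
w_n\ge\|\mV^*\ff_n\|_2,\qquad
w_n^2\le\frac{2\mu^2R}\Omega\le2\rho,\qquad
\sum_nw_n^2\le4R .
\end{equation}
The series also satisfies $w_n^2=v_n+\frac12\sum_kK[n,k]w_k^2$, and therefore
\begin{equation}\label{eq:w2}
\sum_kw_k^2|\ff_k^*\ff_n|^2\le2\rho\,w_n^2 .
\end{equation}
With these weights we define two norms on $\C^{M\times W}$:
\begin{equation}\label{eq:norms}
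N(\mH)=\sum_nw_n\|\mH\ff_n\|_2,\qquad
\|\mG\|_\circ=\max\left\{\|\mG\|,\ \max_n\frac{\|\mU^*\mG\ff_n\|_2}{w_n}\right\}.
\end{equation}

\subsection{The escape argument for the M-Mux}

The argument uses three lemmas, stated in Section~\ref{sec:lemmas}, one in each of the steps below.

\paragraph{Step 1: a failure gives a null vector in a fixed set.}
Let $\cS$ be the deterministic set of all $\mH\in\C^{M\times W}$ such that
\begin{equation}\label{eq:S}
\sum_nw_n\|\Re(\mH\ff_n)\|_2\ge\frac12
\qquad\text{and}\qquad
|\langle\mH,\mG\rangle|\le3\|\mG\|_\circ\ \text{ for all }\mG .
\end{equation}
If recovery fails, there is an $\mH\ne\vm0$ with $\cA(\mH)=\vm0$ and $\|\mC_0+\mH\|_*\le\|\mC_0\|_*$. By Lemma~\ref{lem:descent}, both $\mH/N(\mH)$ and $\mathrm j\mH/N(\mH)$ satisfy the second condition in \eqref{eq:S}. At least one of them satisfies the first, since $\|\vm z\|_2\le\|\Re\vm z\|_2+\|\Re(\mathrm j\vm z)\|_2$ for every complex vector $\vm z$. Hence failure implies that the null space of $\cA$ meets $\cS$.

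\paragraph{Step 2: reduction to one random matrix.}
Fix $\lambda>0$. To each $\mH\in\cS$ associate the real matrix with columns $\xx_n=\lambda w_n\Re(\mH\ff_n)$, and let $\cK$ be the set of these matrices. The $\dd_n$ are real, so $\cA(\mH)=\vm0$ implies $\dd_n^\T\xx_n=0$ for all $n$. Let $\mB$ be the $\Omega\times W$ matrix with rows $w_n\ff_n^*$, so that $\mD\mB=\sum_nw_n\dd_n\ff_n^*$. By \eqref{eq:S}, every member of $\cK$ obeys
\[
\sum_n\dd_n^\T\xx_n=\lambda\Re\langle\mH,\mD\mB\rangle\le3\lambda\|\mD\mB\|_\circ,
\qquad
\sum_n\|\xx_n\|_2\ge\frac\lambda2 .
\]
Lemma~\ref{lem:escape} now gives
\begin{equation}\label{eq:reduction}
\Prob\{\text{failure}\}\le\er^{-\lambda/8}\,\E\exp\left(3\lambda\|\mD\mB\|_\circ\right).
\end{equation}

\paragraph{Step 3: the size of that matrix.}
Put $\vm b_n=\mB\ff_n/w_n$. Then $\|\mD\mB\|_\circ$ is the largest of the $\Omega+1$ variables
\[
Z_0=\|\mD\mB\|,\qquad Z_n=\|\mU^*\mD\vm b_n\|_2\quad(1\le n\le\Omega).
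\]
From \eqref{eq:frame}, \eqref{eq:w1} and \eqref{eq:w2},
\[
\|\mB\|^2\le\max_nw_n^2\le\frac{2\mu^2R}\Omega\le2\rho,\qquad
\|\mB\|_\F^2\le4R\rho,\qquad
\|\vm b_n\|_2^2\le2\rho .
\]
We apply Lemma~\ref{lem:norm} with $\tau=2\rho$, taking $r=M$ for $Z_0$ and $r=R$ for the other $Z_n$. This yields
\[
\E\exp\left(\frac{Z_0^2}{32\rho}\right)\le\exp\left(\frac{4\mu^2RM}W+2R\right),
\qquad
\E\exp\left(\frac{Z_n^2}{32\rho}\right)\le\exp(4R+1).
\]
Both bounds are at most $\er^{5L/W}$, where $L=R(\mu_0^2M+W)$. In \eqref{eq:reduction}, bound the maximum of the exponentials by their sum, and use $3\lambda Z_n\le Z_n^2/(32\rho)+72\rho\lambda^2$. The choice $\lambda=1/(1152\rho)$ gives
\[
\Prob\{\text{failure}\}
\le(\Omega+1)\exp\left(\frac{5L}W+72\rho\lambda^2-\frac\lambda8\right)
=(\Omega+1)\exp\left(\frac{5L}W-\frac{\Omega}{18432\,W}\right).
\]

Finally, let $t=\Omega/(10^6W)$. By \eqref{eq:rate}, we have $t\ge L/W\ge1$ and $t\ge\log(W/\delta)$. Moreover $\Omega+1\le2\cdot10^6Wt\le W\er^{15t}$. The probability of failure is therefore at most $W\er^{(15+5-54)t}\le W\er^{-t}\le\delta$, which proves Theorem~\ref{thm:main}.

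\subsection{Main lemmas for Theorem \ref{thm:main}}
\label{sec:lemmas}

\begin{lem}\label{lem:descent}
If $\|\mC_0+\mH\|_*\le\|\mC_0\|_*$, then $|\langle\mH,\mG\rangle|\le3N(\mH)\|\mG\|_\circ$ for every $\mG\in\C^{M\times W}$.
\end{lem}

\begin{lem}\label{lem:escape}
For any fixed set $\cK$ of real matrices $\mX=[\xx_1,\ldots,\xx_\Omega]\in\R^{M\times\Omega}$,
\[
\Prob\left\{\exists\,\mX\in\cK:\ \dd_n^\T\xx_n=0\text{ for all }n\right\}
\le\E\sup_{\mX\in\cK}\exp\left(\sum_{n=1}^\Omega\Big(\dd_n^\T\xx_n-\tfrac14\|\xx_n\|_2\Big)\right).
\]
\end{lem}

\begin{lem}\label{lem:norm}
Let $\vm\Psi\in\C^{M\times r}$ have orthonormal columns, let $\mB\in\C^{\Omega\times p}$ be any fixed nonzero matrix, and let $\tau\ge\|\mB\|^2$. Then
\[
\E\exp\left(\frac{\|\vm\Psi^*\mD\mB\|^2}{16\tau}\right)
\le\exp\left(\frac{4r\|\mB\|^2+\|\mB\|_\F^2}\tau\right).
\]
\end{lem}

\subsection{Proof of Lemma \ref{lem:descent}}

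Let $\mP=\mU\mU^*$ and $\mQ=\mV\mV^*$. By \eqref{eq:frame}, $\mH\mQ=\sum_n(\mH\ff_n)(\mQ\ff_n)^*$. The triangle inequality and \eqref{eq:w1} give
\begin{equation}\label{eq:HQ}
\|\mH\mQ\|_*\le\sum_n\|\mH\ff_n\|_2\|\mV^*\ff_n\|_2\le N(\mH).
\end{equation}
For any $\vm Z$, the matrix $\mP\vm Z\mQ+\mP^\perp\vm Z\mQ^\perp$ is the average of $\vm Z$ and $(\mP-\mP^\perp)\vm Z(\mQ-\mQ^\perp)$, which have the same singular values. Its two terms have orthogonal row spaces and orthogonal column spaces, so their nuclear norms add. Taking $\vm Z=\mC_0+\mH$, we find
\[
\|\mC_0\|_*\ge\|\mC_0+\mH\|_*
\ge\|\mC_0+\mP\mH\mQ\|_*+\|\mP^\perp\mH\mQ^\perp\|_*
\ge\|\mC_0\|_*-\|\mH\mQ\|_*+\|\mP^\perp\mH\mQ^\perp\|_* .
\]
Thus $\|\mP^\perp\mH\mQ^\perp\|_*\le\|\mH\mQ\|_*$, and \eqref{eq:HQ} implies $\|\mP^\perp\mH\|_*\le2N(\mH)$. Consequently
\[
|\langle\mP^\perp\mH,\mG\rangle|\le2N(\mH)\|\mG\| .
\]
For the remaining part of $\mH$, we use \eqref{eq:frame} again:
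\[
|\langle\mP\mH,\mG\rangle|
=\Big|\sum_n(\mU^*\mG\ff_n)^*(\mU^*\mH\ff_n)\Big|
\le N(\mH)\max_n\frac{\|\mU^*\mG\ff_n\|_2}{w_n}.
\]
Adding the two bounds proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:escape}}

We begin with a single column. Let $\dd$ be uniform on $\{-1,1\}^M$. We claim that every function $\phi:\R^M\to[0,\infty]$ satisfies
\begin{equation}\label{eq:one}
\E\sup_{\xx\perp\dd}\phi(\xx)\le\E h(\dd),
\qquad\text{where}\quad
h(\dd)=\sup_{\xx\in\R^M}\phi(\xx)\,\er^{\dd^\T\xx-\|\xx\|_2/4}.
\end{equation}
For fixed $\xx$, the variable $Y=\dd^\T\xx$ has $\E Y^2=\|\xx\|_2^2$ and $\E Y^4\le3\|\xx\|_2^4$. H\"older's inequality $\E Y^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$ gives $\E|Y|\ge\|\xx\|_2/2$. By Jensen's inequality,
\begin{equation}\label{eq:khin}
\E\,\er^{|\dd^\T\xx|}\ge\er^{\|\xx\|_2/2}.
\end{equation}

For each of the finitely many values of $\dd$, choose any vector $\xx(\dd)\perp\dd$. Let $\dd'$ be an independent copy of $\dd$, and write $\xx=\xx(\dd)$ and $\xx'=\xx(\dd')$. One of $\pm\dd'$ has inner product $|\dd'^\T\xx|$ with $\xx$. Test the supremum defining $h$ at $\xx$ for that sign, and at $\xx'$ for the other sign. Since $\xx'\perp\dd'$, we get
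\[
h(\dd')+h(-\dd')\ge\phi(\xx)\,\er^{|\dd'^\T\xx|-\|\xx\|_2/4}+\phi(\xx')\,\er^{-\|\xx'\|_2/4}.
\]
Now take expectations. In the first term on the right, $\dd'$ is independent of $\xx$, so \eqref{eq:khin} applies. In the second, $\xx'$ has the same distribution as $\xx$. Hence
\[
2\E h(\dd)\ge\E\left[\phi(\xx)\left(\er^{\|\xx\|_2/4}+\er^{-\|\xx\|_2/4}\right)\right]\ge2\E\phi(\xx).
\]
Taking the supremum over the choices $\xx(\dd)$ proves \eqref{eq:one}.

We now apply \eqref{eq:one} to one column at a time. For $0\le k\le\Omega$, put
\[
p_k=\E\sup\left\{\exp\Big(\sum_{n\le k}\big(\dd_n^\T\xx_n-\tfrac14\|\xx_n\|_2\big)\Big):\ \mX\in\cK,\ \ \xx_n\perp\dd_n\text{ for }n>k\right\}.
\]
The two sides of the lemma are $p_0$ and $p_\Omega$. Fix $k\ge1$, condition on all $\dd_n$ with $n\ne k$, and use \eqref{eq:one} with $\dd=\dd_k$ and
\[
\phi(\xx)=\sup\left\{\exp\Big(\sum_{n<k}\big(\dd_n^\T\xx_n-\tfrac14\|\xx_n\|_2\big)\Big):\ \mX\in\cK,\ \ \xx_k=\xx,\ \ \xx_n\perp\dd_n\text{ for }n>k\right\}.
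\]
Averaging over the conditioning gives $p_{k-1}\le p_k$, and so $p_0\le p_\Omega$. \qed

\subsection{Proof of Lemma \ref{lem:norm}}

Write $s=\|\mB\|$, and fix a unit vector $\vm u\in\C^M$. Regard $\cL(\mX)=\vm u^*\mX\mB$ as a real-linear map from $\R^{M\times\Omega}$ to $\C^p\cong\R^{2p}$. Its singular values $\sigma_i$ are at most $s$. Evaluating $\cL$ on the standard basis shows that $\sum_i\sigma_i^2=\|\mB\|_\F^2$. Let $\vm g$ be a standard Gaussian vector in $\R^{2p}$, independent of $\mD$. Then
\begin{align*}
\E\exp\left(\frac{\|\vm u^*\mD\mB\|_2^2}{4s^2}\right)
&=\E\exp\left(\frac{\vm g^\T\cL(\mD)}{\sqrt2\,s}\right)
\le\E\exp\left(\frac{\|\cL^*(\vm g)\|_\F^2}{4s^2}\right)\\
&=\prod_i\left(1-\frac{\sigma_i^2}{2s^2}\right)^{-1/2}
\le\exp\left(\frac{\|\mB\|_\F^2}{2s^2}\right).
\end{align*}
The first inequality averages over the signs, using $\cosh a\le\er^{a^2/2}$. The second uses $(1-a)^{-1/2}\le\er^a$ for $0\le a\le1/2$.

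By the volume bound \cite[Lemma~5.2]{Vershynin}, the unit sphere of $\R^q$ has a $1/2$-net with at most $5^q$ points. So the unit sphere in the range of $\vm\Psi$ has such a net with at most $5^{2r}\le\er^{4r}$ points. The norm $\|\vm\Psi^*\mD\mB\|$ is at most twice the maximum of $\|\vm u^*\mD\mB\|_2$ over this net. Summing over the net, we obtain
\[
\E\exp\left(\frac{\|\vm\Psi^*\mD\mB\|^2}{16s^2}\right)\le\exp\left(4r+\frac{\|\mB\|_\F^2}{s^2}\right).
\]
The lemma follows from Jensen's inequality for the concave function $a\mapsto a^{s^2/\tau}$. \qed

\end{document}
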